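\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C P^1}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}
\newcommand{\del}{\partial}\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Selfdual Einstein metrics with affine symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

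\begin{abstract}
Calderbank and Pedersen determined the selfdual Einstein $4$-metrics of nonzero
scalar curvature which admit two commuting Killing fields. Here we remove the
hypothesis that the fields commute. Since $SU(2)$ symmetry was dealt with by Tod
and Hitchin, the missing case is that of the affine group of the line. We obtain
the general local solution in this case from one holomorphic function, by way of
a linear boundary value problem on the Riemann sphere. We then classify the
complete metrics with this symmetry, with no assumption on topology, curvature
bounds or asymptotics. They all live on $\R^4$, and they are parameterized by a
real number and an arbitrary finite measure on the circle. Outside a finite
dimensional family, they have no pair of commuting Killing fields, even locally.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns selfdual Einstein metrics on connected $4$-manifolds with two
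linearly independent Killing fields, which are not assumed to commute. If they do
commute, and the scalar curvature is nonzero, a theorem of Calderbank and
Pedersen~\cite[Theorem 1.1]{CP} expresses the metric in terms of an eigenfunction
of the Laplacian on the hyperbolic plane. The only real Lie algebra of dimension
at least two without a $2$-dimensional subalgebra is $\mathfrak{su}(2)$, and the
metrics with this symmetry were found by Tod~\cite{Tod:p6} and
Hitchin~\cite{Hit}. There remains the possibility of nonzero Killing fields $K,L$
with
\begin{equation*}
[K,L]=K.
\end{equation*}
Such fields generate a local action of the affine group of the real line, and we
say that the metric has \emph{affine symmetry}. We shall classify these metrics,
first locally and then globally.

If the scalar curvature vanishes, then $K$ is triholomorphic for the local
hyperk\"ahler structure, because every homomorphism from $\av{K,L}$ to
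$\mathfrak{so}(3)$ annihilates $K$. The Gibbons--Hawking Ansatz then applies, and
we leave this case aside.

\begin{thm}\label{local}
Let $f(q)$ be holomorphic near a point $\kappa_0\in(0,1)$ at which it has a zero
of order two, with
\begin{equation}\label{generic}
\frac{f'''(\kappa_0)}{f''(\kappa_0)}\neq
\frac{2\kappa_0}{1+\kappa_0^2}-\frac4{\kappa_0}.
\end{equation}
Let $D_+$ be a small disc about $\kappa_0$, let $D_-$ be its image under
$q\mapsto-1/\bar q$, and put $f^*(q)=\overline{f(-1/\bar q)}$. For small $t\in\C$
the following linear problem has a unique solution $\psi_t$: the function
$\psi_t-1/q$ is holomorphic on $\CP\smallsetminus(D_+\cup D_-)$ and vanishes at
$\infty$, and
\begin{equation*}
\psi_t=\Phi_+\bigl(\sqrt{f-t}\,\bigr)\text{ on }\del D_+,\qquad
\psi_t=\Phi_-\bigl(\sqrt{f^*-\bar t}\,\bigr)\text{ on }\del D_-,
\end{equation*}
for some $\Phi_\pm$ holomorphic on and inside the curves traced by the two square
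roots. Put $\sigma_\pm=\Phi_\pm(0)$, define real functions $x,y,v$ of $t$ by
\begin{equation}\label{param}
e^{-(x+iy)}=\frac{\sigma_++\sigma_-}2,\qquad
e^v=-\frac{4\sigma_+\sigma_-}{(\sigma_++\sigma_-)^2},
\end{equation}
and, with $\alpha=dz/z$ and $\beta=d\tau/z$ for $z>0$, $\tau\in\R$, let
\begin{equation}\label{metric}
g=\frac{v_x}2\Bigl(e^v\bigl((dx+\alpha)^2+dy^2\bigr)+\alpha^2\Bigr)
+\frac1{2v_x}\bigl(\beta-v_y\,\alpha+e^v(2-v_x)\,dy\bigr)^2 .
\end{equation}
Then:
\begin{enumerate}
\item The functions $x,y$ are coordinates near $t=0$. Where $\pm v_x>0$, $\pm g$
is a selfdual Einstein metric of scalar curvature $\mp12$, with affine symmetry
$K=\del_\tau$, $L=z\del_z+\tau\del_\tau$.
\item A selfdual Einstein metric of nonzero scalar curvature with affine symmetry
either has constant curvature, or is a constant multiple of such a metric near
each point of a dense open set.
\end{enumerate}
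\end{thm}

\begin{cor}\label{all}
Let $g$ be a selfdual Einstein metric of nonzero scalar curvature with any two
linearly independent Killing fields. Then locally, on a dense open set and up to
scale, $g$ is a metric with torus symmetry as in~\cite{CP}, or a cohomogeneity one
metric under $SU(2)$ as in~\cite{Hit,Tod:p6}, or one of the metrics of
Theorem~\textup{\ref{local}}.
\end{cor}

Behind Theorem~\ref{local} lies the equation
\begin{equation}\label{pde}
v_{xx}+v_{yy}+(\del_x-1)(\del_x-2)e^v=0,
\end{equation}
which makes~\eqref{metric} selfdual and Einstein, and of which~\eqref{param} is
the general solution. The problem for $\psi_t$ is linear, but its solution does
not depend linearly on $f$ and cannot usually be written in closed form. In
particular we do not obtain a superposition principle like that of~\cite{CP}.
Nevertheless the \emph{complete} metrics can be determined exactly, and they turn
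out to be parameterized by a convex cone.

\begin{thm}\label{global}
Let $b\in\R$ and let $\nu\geq0$ be a finite Borel measure on $S^1$. Put
$\lambda=\frac12\bigl(1+\nu(S^1)\bigr)+ib$ and
$\xi=e^{\lambda(x+iy)}=e^{\lambda s+i\theta}$, with $s,\theta$ real.
\begin{enumerate}
\item Equation~\eqref{pde} has a solution $v$ on $\{\xi\neq0\}$ such that $v_x>0$,
$v-2\log|\xi|$ is smooth on $\C$, and
\begin{equation*}
e^{v-2s}\,\frac{d\theta}{2\pi}\longrightarrow\nu
\quad\text{weakly as }s\to\infty.
\end{equation*}
It is unique \textup(up to rescaling $\xi$ if $\nu=0$\textup),
and~\eqref{metric} extends over $\xi=0$ to a complete selfdual Einstein metric
$g_{b,\nu}$ of scalar curvature $-12$ on $\C\times\R_+\times\R\cong\R^4$.
\item Every complete selfdual Einstein $4$-manifold of nonzero scalar curvature
with affine symmetry is homothetic to some $(\R^4,g_{b,\nu})$, by a map preserving
the orientation and the Lie algebra $\av{K,L}$.
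\item Two pairs $(b,\nu)$ give metrics related by such a map if and only if they
differ by an element of $O(2)$, where reflections change the sign of $b$.
\end{enumerate}
\end{thm}

The zero measure gives the complex hyperbolic plane, and $d\theta/2\pi$ gives
real hyperbolic space. No regularity is required of $\nu$: it may have atoms, or
be carried by a Cantor set.

Infinite dimensional families of complete selfdual Einstein metrics go back to
LeBrun~\cite{LeB}, and Biquard~\cite{Biq} described those near the hyperbolic
metric. With commuting Killing fields, Calderbank and Singer~\cite{CS} constructed
many complete examples, and Araneda, Lucietti and Rallabhandi~\cite{ALR} proved a
classification theorem when an associated K\"ahler metric has an ALE extension.
Analytically, the closest results to Theorem~\ref{global} are those of Li and
Liu~\cite{LL} and Chang and Liu~\cite{CL}, who obtain complete metrics with circle
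symmetry from boundary value problems for the Toda equation over closed surfaces.
In our situation the surface is noncompact, the boundary data are measures, and
the boundary behaviour has to be deduced from completeness. We know of no earlier
classification with affine symmetry, local or global.

In section~\ref{toda} we derive~\eqref{metric} and~\eqref{pde} from the
description, due to Przanowski and Tod, of metrics with one Killing field. We
solve~\eqref{pde} in section~\ref{branch} by moving the branch point of $f$. This
method is borrowed. Donaldson and Fine~\cite{DF} used the germ of a double cover
of a twistor line, and the uniformization of reglued spheres, to classify
half-flat conformal structures with two commuting symmetries (see~\cite{Fine} for
the Einstein case, and~\cite{Cal} for the reduced conformal equations with a
general $2$-dimensional group). Moving branch points are also familiar from
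reductions of dispersionless integrable systems~\cite{FKS,GT,TTZ}.

The proof of Theorem~\ref{global} is independent of section~\ref{branch}. In
section~\ref{entire} we show that complete metrics correspond to solutions on the
whole $\xi$-plane with $v_x>0$. In section~\ref{measure} we attach a measure to
each such solution, in section~\ref{unique} we show that the measure determines
the solution, and in section~\ref{exist} we show that every measure occurs. We end
with examples, and prove that $g_{b,\nu}$ is only exceptionally covered
by~\cite{CP}.

\section{Killing fields and the Toda equation}\label{toda}

Let $K\neq0$ be a Killing field of a selfdual Einstein metric of nonzero scalar
curvature, and let $\Psi=(DK)^-$ be the antiselfdual part of its covariant
derivative. By~\cite[Proposition 2.1]{CP}, $D_Y\Psi$ is a nonzero constant
multiple of $(K\wedge Y)^-$. A nonzero decomposable $2$-vector is never selfdual,
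so
\begin{equation}\label{twistor}
D_Y\Psi=0\quad\Longleftrightarrow\quad K\wedge Y=0.
\end{equation}
In particular $K$ and $\Psi$ are both nonzero on a dense open set. There the
following result applies. (A detailed proof is in~\cite[section 1]{Tod:note}.)

\begin{prop}\textup{\cite{Prz,Tod:toda}}\label{tod}
Let $u(x,y,z)$, $z>0$, solve the Toda equation $u_{xx}+u_{yy}+(e^u)_{zz}=0$. Put
$p=2-zu_z$, let $A$ be a $1$-form with
\begin{equation}\label{monopole}
dA=p_x\,dy\wedge dz+p_y\,dz\wedge dx+(e^up)_z\,dx\wedge dy,
\end{equation}
and let
\begin{equation*}
g=\frac1{z^2}\Bigl(\frac p2\bigl(e^u(dx^2+dy^2)+dz^2\bigr)
+\frac1{2p}(d\tau+A)^2\Bigr).
\end{equation*}
Where $\pm p>0$, $\pm g$ is Einstein with scalar curvature $\mp12$ and selfdual
for the orientation $\mp dx\wedge dy\wedge dz\wedge d\tau$, and $\pm z^2g$ is
scalar-flat. Conversely, a selfdual Einstein metric of scalar curvature $\mp12$
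with a Killing field $K$ has this form near any point where $K$ and $\Psi$ are
nonzero, with $K=\del_\tau$ and $z$ a universal multiple of $1/|\Psi|$.
\end{prop}

A second Killing field $L$ with $[K,L]=K$ makes $u$ selfsimilar. For later use we
express this without choosing coordinates on the orbit space.

\begin{prop}\label{reduce}
Let $(\Sigma,h)$ be an oriented Riemannian surface with a conformal vector field
$X$, whose divergence $p$ satisfies $\pm p>0$ and
\begin{equation}\label{surface}
\scal_h=Xp+(p-1)(p-2).
\end{equation}
On $\Sigma\times\R_+\times\R$ let
\begin{equation}\label{invariant}
g=\frac p2\bigl(h+2X^\flat\alpha+(1+|X|_h^2)\alpha^2\bigr)
+\frac1{2p}\bigl(\beta+({*dX^\flat})\alpha+(2-p)\,{*X^\flat}\bigr)^2.
\end{equation}
Then $\pm g$ is selfdual Einstein with scalar curvature $\mp12$ and Killing fields
$K=\del_\tau$, $L=z\del_z+\tau\del_\tau$.

Conversely, a selfdual Einstein metric of scalar curvature $\mp12$ with affine
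symmetry has this form near any point where $K$ and $\Psi$ are nonzero. The
functions $z,\tau$, and the data $h,X$ and orientation on the local orbit space
$\Sigma$, are determined by the metric, its orientation, $K$ and $L$.
\end{prop}

Where $X\neq0$ we can write $X=\del_x$ and $h=e^v(dx^2+dy^2)$. Then $p=v_x$,
and~\eqref{surface} and~\eqref{invariant} become~\eqref{pde} and~\eqref{metric}.

\begin{proof}
We start with the converse, and apply Proposition~\ref{tod} to $K$. Since
$\cL_L\Psi=-\Psi$, we have $Lz=z$. Hence $L$ preserves the span of $K$ and
$\grad z$, its orthogonal complement, and the function $p=\pm2/|d\log z|^2$. It
follows that $L$ descends to $(x,y,z)$-space as $X+z\del_z$, where $X$ is a vector
field in the $(x,y)$-plane, and that it preserves $z^{-2}e^u(dx^2+dy^2)$. Each
level set of $z$ in $(x,y,z)$-space projects locally diffeomorphically to
$\Sigma$, so this tensor and $X$ define a metric $h$ and a vector field $X$ on
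$\Sigma$, independent of the level. The invariance says that
$\cL_Xh=(2-zu_z)h=ph$. Thus $X$ is conformal with divergence $p\neq0$, and its
zeros are isolated.

Away from these zeros choose the conformal coordinates so that $X=\del_x$. Then
$u=2\log z+v(x-\log z,y)$. After renaming $x-\log z$ as $x$, the Toda equation
becomes~\eqref{pde}, while~\eqref{monopole} reads
\begin{equation*}
dA=v_{xx}\,dy\wedge dz+v_{xy}\,dz\wedge dx
+\bigl(2(e^v)_x-(e^v)_{xx}\bigr)(z\,dx+dz)\wedge dy.
\end{equation*}
By~\eqref{pde}, one solution is
\begin{equation*}
A=-v_y\,dz+ze^v(2-v_x)\,dy=({*dX^\flat})\,dz+z(2-p)\,{*X^\flat},
\end{equation*}
and the last expression is smooth at the zeros of $X$ too. This
gives~\eqref{invariant}. The Killing field $L-z\del_z-\tau\del_\tau$ is a function
times $K$, hence a constant times $K$, and we remove it by translating $\tau$. Now
$d\tau=K^\flat/|K|^2-A$ and $\tau=d\tau(L)$, so $\tau$ is uniquely determined. The
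same computation, read backwards, proves the first assertion.
\end{proof}

\section{Moving a branch point}\label{branch}

Equation~\eqref{pde} is the integrability condition for a $1$-form with a spectral
parameter $\zeta\in\CP$. Given real functions $x,y,v$ and a real $1$-form $\gamma$
on a surface, put $w=x+iy$, $r=e^{v/2}$ and
\begin{equation}\label{lax}\begin{gathered}
\vartheta=Q\,\frac{d\zeta}\zeta+B,\qquad Q=\frac r\zeta-2-r\zeta,\\
B=\zeta^{-1}(r\,dw-dr)+i\gamma+\zeta(r\,d\bar w-dr).
\end{gathered}\end{equation}
If $\kappa\in(0,1)$ is defined by $r=2\kappa/(1-\kappa^2)$, then
$Q=-r(\zeta-\kappa)(\zeta+1/\kappa)/\zeta$. Writing $d'$ for the exterior
derivative at fixed $\zeta$, we have
\begin{equation}\label{dlax}
d\vartheta=r(\zeta^{-1}dw-\zeta\,d\bar w)\wedge\frac{d\zeta}\zeta+d'B.
\end{equation}

\begin{lemma}\label{frobenius}
Suppose that $x,y$ are coordinates. Then $\vartheta\wedge d\vartheta=0$ if and
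only if $v$ satisfies~\eqref{pde} and
$\gamma=v_y\,dx+\bigl(e^v(2-v_x)-v_x\bigr)dy$.
\end{lemma}
\begin{proof}
By~\eqref{dlax} the condition is
$Q\,d'B+rB\wedge(\zeta^{-1}dw-\zeta\,d\bar w)=0$. The coefficients of
$\zeta^{\pm2}$ vanish identically, and those of $\zeta^{\pm1}$ are complex
conjugate. The coefficients of $\zeta^{-1}$ and $\zeta^0$ give
\begin{equation*}
i\,d\gamma=(dv-i\gamma)\wedge dw,\qquad d\gamma=e^v(2-v_x)\,dx\wedge dy.
\end{equation*}
If $\gamma=\gamma_1dx+\gamma_2dy$, the first equation says that $\gamma_1=v_y$ and
$d\gamma=(v_x+\gamma_2)\,dx\wedge dy$. Comparing the two expressions for $d\gamma$
gives $\gamma_2$, and then the second equation is~\eqref{pde}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{local}}]
(i) Let $Z=\CP\smallsetminus(D_+\cup D_-)$. We take $D_+$ so small that $\sqrt f$
is a coordinate near its closure. For small $t$, the functions $\sqrt{f-t}$ and
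$\sqrt{f^*-\bar t}$ are single-valued and injective near $\del D_+$ and $\del D_-$
respectively, and map these circles to Jordan curves around $0$. Gluing the
interiors of the two curves to $Z$, we obtain a Riemann sphere $S_t$. The linear
problem asks for a meromorphic function on $S_t$ with principal part $1/q$ at
$q=0$, no other pole, and a zero at $q=\infty$. It therefore has a unique
solution. With $t$ and $\bar t$ regarded as independent parameters the $S_t$ form a
holomorphic family of spheres, which is locally trivial, so everything depends
real-analytically on $t$.

The antipodal map of $Z$ extends to a free antiholomorphic involution of $S_t$.
Hence there is a unique coordinate $\zeta\colon S_t\to\CP$ such that $\zeta=0$ at
$q=0$, the involution is $\zeta\mapsto-1/\bar\zeta$, and the origin of the first
glued disc is at a point $\kappa(t)>0$. At $t=0$ we have $\zeta=q$ and
$\kappa=\kappa_0$. If $q=c(t)\zeta+O(\zeta^2)$, then $\psi_t=1/(c\zeta)$, so that
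$\sigma_+=1/(c\kappa)$ and $\sigma_-=-\kappa/c$. Thus~\eqref{param} says that
\begin{equation}\label{rc}
e^{v/2}=r=\frac{2\kappa}{1-\kappa^2},\qquad e^w=rc.
\end{equation}

The function $f=t+(\sqrt{f-t}\,)^2$ extends over the first glued disc, where its
only critical point is a simple one at $\zeta=\kappa$, with critical value $t$.
Similarly $f^*$ extends over the second. Regard $q,f,f^*$ as functions of
$(\zeta,t)$, and define $\vartheta$ on the three pieces of $S_t$ by
\begin{equation*}
\frac{Q\,dq}{\zeta q_\zeta},\qquad \frac{Q\,df}{\zeta f_\zeta},\qquad
\frac{Q\,df^*}{\zeta f^*_\zeta}.
\end{equation*}
These agree on the overlaps, where $f$ and $f^*$ are functions of $q$ alone, and
clearly $\vartheta\wedge d\vartheta=0$. Write $\vartheta=Q\,d\zeta/\zeta+B$. The
zeros of $Q$ cancel those of $f_\zeta$ and $f^*_\zeta$, so $B$ is holomorphic for
$\zeta\neq0,\infty$. Near $\zeta=0$,
\begin{equation*}
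B=\zeta^{-1}r\,d\log c+O(1)=\zeta^{-1}(r\,dw-dr)+O(1).
\end{equation*}
Finally the involution gives $\overline{B(-1/\bar\zeta)}=-B(\zeta)$. By
Liouville's theorem, $\vartheta$ has the form~\eqref{lax}.

Near $\zeta=\kappa$ we have $\vartheta=G\,df$, where $G=Q/(\zeta f_\zeta)$ is
holomorphic and nonzero. Comparing $d\vartheta=dG\wedge df$ with~\eqref{dlax} at
$\zeta=\kappa$, where $df=dt$, we find
\begin{equation*}
r(\kappa^{-1}dw-\kappa\,d\bar w)=-\kappa\,G_\zeta(\kappa)\,dt.
\end{equation*}
So $x,y$ are coordinates exactly when $G_\zeta(\kappa)\neq0$. At $t=0$,
\begin{equation*}
\frac{G_\zeta}G(\kappa_0)=\frac{\kappa_0}{1+\kappa_0^2}-\frac2{\kappa_0}
-\frac{f'''(\kappa_0)}{2f''(\kappa_0)},
\end{equation*}
so this is condition~\eqref{generic}. Lemma~\ref{frobenius} and
Proposition~\ref{reduce} now prove (i).

(ii) By Proposition~\ref{reduce}, on a dense open set the metric is locally a
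multiple of~\eqref{metric}, for a solution $v$ of~\eqref{pde}. If $dv=2dx$ on an
open set, then $u$ is constant and the metric is hyperbolic there, hence
everywhere, since Einstein metrics are real-analytic. It therefore suffices to
work near a point $o$ of the $(x,y)$-plane at which $dv\neq2dx$.

Define $\vartheta$ by~\eqref{lax}, with $\gamma$ as in Lemma~\ref{frobenius}. Then
\begin{equation*}
B(\kappa)=\sqrt{1+e^v}\,(2dx-dv)+i\bigl(v_y\,dx+(1+e^v)(2-v_x)\,dy\bigr).
\end{equation*}
The wedge product of the real and imaginary parts is a positive multiple of
$\bigl((1+e^v)(2-v_x)^2+v_y^2\bigr)dx\wedge dy$, so they are independent at $o$.
Since~\eqref{pde} is elliptic, $v$ is real-analytic and we may let $x,y$ be
complex. Then $\vartheta$ (multiplied by $\zeta^2$ near $0$ and by $\zeta^{-2}$
near $\infty$) defines a nonsingular holomorphic foliation near $\CP\times\{o\}$,
compatible with the antipodal map. It has $\zeta=0$ and $\zeta=\infty$ as leaves,
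and it is transverse to the $\zeta$-spheres except for simple tangencies at
$\kappa$ and $-1/\kappa$.

Put $\kappa_0=\kappa(o)$, and let $f$ be a submersion defining the foliation near
$(\kappa_0,o)$ and vanishing at that point. Its restriction to $\CP\times\{o\}$
has a zero of order two. Choose $D_\pm$ accordingly, and let $q$ be the function
near $Z\times\{o\}$ which is constant on leaves and equals $\zeta$ over $o$. Near
$\del D_+\times\{o\}$ we have $f=f(q,o)$. Over a real point $(x,y)$ close to $o$,
let $t$ be the value of $f$ at its critical point $\zeta=\kappa$. Then
$\sqrt{f-t}$ is a coordinate near the closure of $D_+$, and the charts $q$,
$\sqrt{f-t}$, $\sqrt{f^*-\bar t}$ identify the sphere over $(x,y)$ with $S_t$,
in such a way that $\zeta$ is the normalized coordinate of part (i).

Since $B(\kappa)=G\,dt$, the map $(x,y)\mapsto t$ is a local diffeomorphism. The
pole of $B$ at $\zeta=0$ gives $d\log c=dw-d\log r$. Hence~\eqref{rc} holds after
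a translation of $w$, which does not affect~\eqref{metric}. Finally~\eqref{generic}
holds because $x,y$ are coordinates.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{all}}]
If the Lie algebra $\mathfrak g$ of Killing fields has a $2$-dimensional
subalgebra, we apply~\cite{CP} or Theorem~\ref{local}, noting that metrics of
constant curvature have torus symmetry locally. Suppose it has none. A nonzero
abelian ideal would be a line, and would span a $2$-dimensional subalgebra with any
other element. So $\mathfrak g$ is semisimple of rank one, and as
$\mathfrak{sl}(2,\R)$ is excluded, $\mathfrak g=\mathfrak{su}(2)$. If the generic
orbits are not $3$-dimensional, then $g$ is locally a warped product with fibre
$S^2$. It then has an orientation reversing local isometry, so its Weyl tensor
vanishes and it has constant curvature.
\end{proof}

\section{Complete metrics and entire solutions}\label{entire}

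Fix $\lambda=a+ib$ with $a>0$, and let $X$ be the vector field on $\C$ with flow
$\xi\mapsto e^{\lambda c}\xi$, $c\in\R$. For $h=e^U|d\xi|^2$ we have $p=XU+2a$,
and~\eqref{surface} becomes the elliptic equation
\begin{equation}\label{plane}
\divg\bigl(\nabla U+e^U(XU+2a-3)X\bigr)+2e^U=0,
\end{equation}
where $\divg$, $\nabla$ and (below) $\Delta$ are Euclidean. The flow acts on
solutions by $U^c(\xi)=U(e^{\lambda c}\xi)+2ac$. We have $\del_cU^c=p$ at $c=0$,
and~\eqref{plane} may be written
\begin{equation}\label{flow}
\Delta U^c+(\del_c-1)(\del_c-2)e^{U^c}=0.
\end{equation}
The corresponding solution of the Toda equation is $u=U^{-\log z}+2\log z$.

For $\xi\neq0$ we write $\xi=e^{\lambda s+i\theta}$ and
$e^v=|X|_h^2=|\lambda\xi|^2e^U$. Thus $X=\del_s$, $p=v_s$, and $U^c$ corresponds to
$v^c(s,\theta)=v(s+c,\theta)$. With $k=|\lambda|^2/a^2$, equation~\eqref{pde} reads
\begin{equation}\label{cylinder}
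k(\del_s-b\,\del_\theta)^2v+|\lambda|^2v_{\theta\theta}
+(\del_s-1)(\del_s-2)e^v=0.
\end{equation}
The function $s=a^{-1}\log|\xi|$ is harmonic, and $|ds|_h^2=ke^{-v}$. We regard
$\{s\leq S\}$ as a closed disc containing the origin.

\begin{defn}
A smooth solution $U$ of~\eqref{plane} is \emph{entire} if it is defined on all of
$\C$, and \emph{monotone} if $p>0$.
\end{defn}

We shall make repeated use of Kato's inequality: if $\phi$ is smooth, then
$\Delta\phi_+\geq1_{\{\phi>0\}}\Delta\phi$ in the sense of distributions, and the
same holds with $\del_z^2$ or $\del_s^2$ in place of $\Delta$. Consequently, for
smooth functions $\delta$ and $\mu>0$,
\begin{equation}\label{kato}
\delta_{zz}+\Delta(\mu\delta)=0\quad\Longrightarrow\quad
(\delta_+)_{zz}+\Delta(\mu\delta_+)\geq0.
\end{equation}
This applies to $\delta=e^{u_1}-e^{u_2}$, $\mu\delta=u_1-u_2$, for any two solutions
of the Toda equation.

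\begin{prop}\label{necessary}
A complete selfdual Einstein $4$-manifold $(M,g)$ of nonzero scalar curvature with
affine symmetry is, up to scale, $\C\times\R_+\times\R$ with the
metric~\eqref{invariant} of a monotone entire solution, for some $\lambda$.
\end{prop}
\begin{proof}
\emph{The action is free.} The fields $K,L$ generate a subgroup $H$ of the isometry
group, which is a copy of the connected affine group, since that group has trivial
centre. It acts on $\av{K,L}$ by $K\mapsto e^{c_1}K$, $L\mapsto L+c_2K$, and
$(c_1,c_2)\in\R^2$ are global coordinates on $H$. A sequence in $H$ which converges
in the isometry group therefore converges in $H$. So $H$ is closed and acts
properly, and it acts freely because it has no nontrivial compact subgroups. In
particular $M$ is noncompact, so by Myers' theorem we may take the scalar
curvature to be $-12$.

The zero set of $\Psi$ is $H$-invariant. At a zero we would thus have $D_L\Psi=0$,
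and~\eqref{twistor} would contradict freeness. Hence Proposition~\ref{reduce}
applies at every point. By its last assertion $z,\tau,h,X$ are globally defined.
The equivariant map $M\to\Sigma\times\R_+\times\R$, where $\Sigma=M/H$, is then a
diffeomorphism, and $g$ is given by~\eqref{invariant} with $p>0$.

\smallskip\noindent\emph{The orbit space is a plane domain.} Since $z^2g$ is
scalar-flat, $\Delta_gz=-2z$. On a complete manifold with Ricci curvature bounded
below, the logarithm of a positive eigenfunction has bounded gradient, by the
estimate of Cheng and Yau~\cite{CY} (which is applied to the same function
in~\cite{LL}). As $|d\log z|^2=2/p$, it follows that $p$ is bounded away from zero.

The quotient metric on $\Sigma$ is complete, and by~\eqref{invariant} its inverse
is
\begin{equation}\label{quotient}
\frac2p\,(h^{-1}+X\otimes X).
\end{equation}
In this metric $X$ has square norm $\frac12p\,e^v/(1+e^v)$, where $e^v=|X|_h^2$.
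Since $Xv=p$, we may use $v$ as a parameter on a nonconstant maximal integral curve
of $X$, and the length element is at most $Ce^{v/2}dv$. The backward half of the
curve therefore has finite length, and converges to a zero of $X$. If $v$ were
bounded on the forward half, that half would also converge to a zero of $X$, which
is impossible as $v$ increases. So $v\to+\infty$ on the forward half.

Near a zero of $X$ there is a holomorphic coordinate $\xi$ in which the flow is
$\xi\mapsto e^{\lambda c}\xi$, and $2\Real\lambda=p>0$ at the zero. Each zero is
thus a source. The basins of the sources are disjoint open sets covering $\Sigma$,
so there is only one. Extending $\xi$ by the flow, we identify $\Sigma$ with a
domain $\Omega\subseteq\C$ such that $e^{-\lambda c}\Omega\subseteq\Omega$ for
$c\geq0$.

\smallskip\noindent\emph{The domain is the whole plane.} Put $U=+\infty$ outside
$\Omega$. Then $U\colon\C\to(-\infty,\infty]$ is continuous. Indeed, if
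$(s_0,\theta_0)\notin\Omega$ and $n$ is given, there is a point
$(s_1,\theta_0)\in\Omega$, $s_1<s_0$, at which $v>n$. By continuity and monotonicity,
$v>n$ for all $s>s_1$ and all $\theta$ near $\theta_0$.

Define $u=U^{-\log z}+2\log z$ on $\C\times\R_+$, and let $u_n=\min(u,n)$. Then
\begin{equation*}
\Delta u_n+(e^{u_n})_{zz}\leq0\quad\text{on }\C\times\R_+ .
\end{equation*}
Where $u$ is finite, this follows from~\eqref{kato} applied to the solutions $u$
and $n$. Near all other points, $u_n$ is constant.

Fix $R>0$, and choose $z_1>1$ such that $u$ is finite for $|\xi|\leq R$ and
$z\geq z_1$. Choose a smooth $\eta\geq0$ with compact support in $\R_+$, which is
convex on $(0,z_1]$ and has $\eta(1)>0$. On $|\xi|<R$ we have
\begin{equation*}
\Delta\int\eta\,u_n\,dz\leq-\int\eta''e^{u_n}dz
\leq\int_{z_1}^\infty|\eta''|\,e^u\,dz\leq C,
\end{equation*}
with $C$ independent of $n$. The functions $\int\eta\,u_n\,dz-C|\xi|^2$ are
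therefore superharmonic. They increase with $n$, and the limit is finite at
$\xi=0$, so it is superharmonic too. If $\xi\notin\Omega$, then $u(\xi,z)=\infty$
for $z\leq1$, and the limit is $+\infty$ at $\xi$. If $\Omega\neq\C$ and $R$ is
large, this happens along an arc of an integral curve of $X$. But the set where a
superharmonic function in the plane is infinite is polar, and contains no
arc~\cite[Chapter 3]{Ran}. Hence $\Omega=\C$.
\end{proof}

The converse rests on a sharp lower bound for $p$.

\begin{prop}\label{lower}
If $U$ is a monotone entire solution, then either $a=\frac12$ and $U$ is constant,
or $a>\frac12$ and $p>1$. In both cases the metric~\eqref{invariant} is complete.
\end{prop}
\begin{proof}
Differentiating~\eqref{flow} with respect to $c$ gives
\begin{equation}\label{peq}
(\Delta_h+X^2)p+3(p-1)Xp+p(p-1)(p-2)=0.
\end{equation}
Fix a smooth nonincreasing function $\chi$ on $(-\infty,1]$, with $\chi(s)=1$ for
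$s\leq0$ and $\chi(s)=1-s$ near $s=1$. Then $\chi''\geq-C\chi$. For $S>0$, the
function $p/\chi(s/S)$ attains a minimum on the open disc $s<S$. Since $e^{-v}$ is
bounded for $s\geq0$, at the minimum point we have
\begin{equation*}
Xp\leq0,\qquad(\Delta_h+X^2)p\geq\frac{(1+ke^{-v})\chi''}{S^2\chi}\,p
\geq-\frac{Cp}{S^2},
\end{equation*}
with $C$ independent of $S$ (the middle term is read as zero if $s\leq0$). If
$p<1$ at this point, then~\eqref{peq} gives $1-p\leq C/S^2$ there. So in any case
the minimum is at least $1-C/S^2$. Letting $S\to\infty$, we obtain $p\geq1$.

We may read~\eqref{peq} as a linear equation for $p-1$. By the strong maximum
principle, $p>1$ or $p\equiv1$, and $p(0)=2a$. In the second case $XU=0$, so $U$ is
constant.

By~\eqref{quotient}, $|ds|^2=2(1+ke^{-v})/p$ in the quotient metric, and this is
bounded for $s\geq0$. So the quotient metric is complete. Since the affine group
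acts isometrically and transitively on the fibres, $g$ is complete.
\end{proof}

This settles the case $a\leq\frac12$. In the next three sections $\lambda$ is fixed,
with $a>\frac12$.

\section{The measure at infinity}\label{measure}

We write $\av\phi$ for the mean of $\phi$ with respect to $\theta$, which is a
function of $s$.

\begin{defn}
A solution on the disc $s\leq S$, where $1\leq S\leq\infty$, is \emph{tame} with
constant $C$ if $v\geq s-C$ and $\av{e^v}\leq Ce^{2s}$ for $0\leq s\leq S$.
\end{defn}

\begin{lemma}\label{trace}
If $U$ is tame with constant $C$, and $\chi$ is a smooth function of $\theta$, then
\begin{equation*}
\bigl|e^{-2s}\av{\chi e^v}(s)-e^{-2s'}\av{\chi e^v}(s')\bigr|\leq C'e^{-s}
\qquad(0\leq s\leq s'\leq S,\ s'<\infty),
\end{equation*}
where $C'$ depends only on $C$, $\chi$ and $\lambda$.
\end{lemma}
\begin{proof}
Tameness and Jensen's inequality give $\av{|v|}=O(1+s)$. Let
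$F=\av{\chi(e^v+kv)}$. Multiplying~\eqref{cylinder} by $\chi$ and integrating by
parts in $\theta$, we obtain
\begin{equation*}
F''-3F'+2F=R_1'+R_2,
\end{equation*}
where $R_1,R_2$ are means of $v$ against fixed smooth functions, and so are
$O(1+s)$. If $S<\infty$, extend them continuously by constants for $s>S$. With
$j(c)=e^{-c}-e^{-2c}$, a particular solution is
\begin{equation*}
F_0(s)=\int_0^\infty\bigl(j(c)R_2(s+c)-j'(c)R_1(s+c)\bigr)\,dc=O(1+s).
\end{equation*}
Hence $F=F_0+c_1e^s+c_2e^{2s}$, and evaluation at $s=0$ and $s=1$ bounds $c_1$ and
$c_2$. Thus $e^{-2s}\av{\chi e^v}=c_2+O(e^{-s})$, with constants depending only on
$C,\chi,\lambda$.
\end{proof}

It follows that a tame entire solution $U$ has a \emph{measure at infinity}
\begin{equation*}
\nu_U=\lim_{s\to\infty}e^{v-2s}\frac{d\theta}{2\pi}.
\end{equation*}
This measure is weakly continuous under locally uniform convergence of solutions
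which are tame with a common constant. Evidently $\nu_{U^c}=e^{2c}\nu_U$.

\begin{prop}\label{compact}
Every monotone entire solution is tame, and its measure is nonzero. The monotone
entire solutions with $\av{e^v}(0)=1$ are tame with a common constant, and form a
compact set for smooth convergence on compact subsets of $\C$.
\end{prop}
\begin{proof}
Put $E=\av{e^v}$, $N=E'-E=\av{(p-1)e^v}$ and $T=N+k\av{p-1}$. By
Proposition~\ref{lower}, $0<N<T$. The mean of~\eqref{cylinder} is
\begin{equation*}
T'=2N.
\end{equation*}
For $s\geq0$ we have $v\geq s+\min_{s=0}v$, so $T-N\leq Ce^{-s}T$, and therefore
$2-2Ce^{-s}\leq T'/T\leq2$. Hence $e^{-2s}T$ has a finite positive limit. The
function $e^{-2s}N$ has the same limit, and since $E'=E+N$, so does $e^{-2s}E$. This
proves the first assertion.

Now suppose that $E(0)=1$. Constants will be independent of $U$ for the rest of the
proof. Since $E'\geq E$, we have $E\leq e^s$ for $s\leq0$. Also
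\begin{equation*}
T(0)=k(2a-1)+2\int_{-\infty}^0N\,ds\leq k(2a-1)+2,
\end{equation*}
so $T'\leq2T$ gives $E\leq Ce^{2s}$ for $s\geq0$. The area form of $h$ is a constant
times $e^vds\,d\theta$, and $e^s=|\xi|^{1/a}$. Therefore, within $|\xi|\leq R$, the
integral of $e^U$ over a centred annulus of width $\rho$ is at most
$C_R\,\rho^{\min(1,1/a)}$. A bound of the same form holds for every disc of radius
$\rho$, and also with $U$ replaced by $U^1$.

Choose a smooth $\eta\geq0$, supported in $(0,1)$ and with integral $1$, and put
$V=\int\eta(c)U^c\,dc$. By monotonicity and~\eqref{flow},
\begin{equation*}
U\leq V\leq U^1,\qquad
|\Delta V|=\Bigl|\int(\eta''+3\eta'+2\eta)e^{U^c}dc\Bigr|\leq Ce^{U^1}.
\end{equation*}
Let $R\geq4$. By the bound on discs, the logarithmic potential of the restriction of
$\Delta V$ to $|\xi|\leq R$ is bounded there. So $V=V_0+O(1)$ on this disc, with
$V_0$ harmonic. As $(V_0)_+\leq e^{U^1}+C_R$ has bounded integral, $V_0\leq C_R$ on
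$|\xi|\leq R/2$. At some point of the unit circle $v\geq0$, so
$V\geq-2\log|\lambda|$ there. Harnack's inequality now bounds $|V|$ on
$|\xi|\leq R/4$.

Since $U\leq V\leq U^1$ and $R$ is arbitrary, $|U|$ is uniformly bounded on compact
sets. In particular the tameness constant is uniform. Equation~\eqref{plane} is then
locally uniformly elliptic with bounded coefficients, and the De Giorgi--Nash and
Schauder estimates~\cite{GiTr} bound all derivatives of $U$ on compact sets. Limits
satisfy $p\geq1$, so they are monotone.
\end{proof}

\section{A comparison principle}\label{unique}

To compare two solutions with the same measure, we must first improve weak
convergence at infinity to an $L^1$ estimate for their difference. We do this by
passing to potentials, a device familiar from nonlinear diffusion with measure
data~\cite{Pie}.

\begin{lemma}\label{L1}
Let $U_1,U_2$ be tame entire solutions with the same measure, let $c\geq0$, and put
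$J=\av{(e^{v_1}-e^{v_2^c})_+}$. Then $\int_S^{S+1}J\,ds=O(Se^S)$ as $S\to\infty$.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be the Toda solutions given by $U_1$ and $U_2^c$. Thus
\begin{equation*}
e^{u_1}=|\lambda\xi|^{-2}z^2e^{v_1(s-\log z,\theta)},
\end{equation*}
and similarly for $u_2$ and $v_2^c$. Put $\delta=e^{u_1}-e^{u_2}$, and write
$u_1-u_2=\mu\delta$ with $\mu$ smooth and positive. We work on the annulus
$\cA=\{0\leq s\leq5\}$, with $0<z\leq1$. By tameness, $\mu\leq C/z$ there, and the
means $\av{e^{u_i}}$ are bounded. As the measures of $U_1$ and $U_2$ agree,
\begin{equation*}
\varrho_\eps=(e^{2c}e^{u_1}-e^{u_2})|_{z=\eps}
\end{equation*}
tends weakly to zero on $\cA$ as $\eps\to0$. Note that
$\delta(\cdot,\eps)\leq\varrho_\eps$.

Let $\chi$ be a cutoff function supported in the interior of $\cA$ and equal to $1$
for $1\leq s\leq4$. By the bound on circle means, the integral of
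$|\chi\varrho_\eps|$ over any disc of radius $\rho$ is at most $C\rho$. It follows
that the logarithmic potential of $\chi\varrho_\eps$ tends to zero locally uniformly.
Indeed, truncating the kernel at radius $\rho$ makes an error $O(\rho|\log\rho|)$,
and the truncated kernel is continuous. Multiplying the potential by a fixed cutoff
function equal to $1$ near $\cA$, we obtain smooth functions $\phi_\eps$, supported
in a fixed disc, with
\begin{equation*}
\sup|\phi_\eps|\to0,\qquad\int|\Delta\phi_\eps|\leq C,\qquad
\Delta\phi_\eps=\varrho_\eps\ \text{ for }1\leq s\leq4.
\end{equation*}

Regard this disc as part of a large flat torus $\mathbb T$, and extend $\mu$ from
$\cA\times(0,1]$ to a smooth positive function on $\mathbb T\times(0,1]$. Let
$\varphi_\eps$ solve the linear Dirichlet problem
\begin{equation*}
(\del_z^2+\mu\Delta)\varphi_\eps=0\ \text{ on }\mathbb T\times[\eps,1],\qquad
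\varphi_\eps(\cdot,\eps)=\phi_\eps,\qquad\varphi_\eps(\cdot,1)=0.
\end{equation*}
By the maximum principle $\sup|\varphi_\eps|\to0$. The function
$\Delta\varphi_\eps$ satisfies the equation in~\eqref{kato}. Hence
$\int_{\mathbb T}|\Delta\varphi_\eps|$ is a convex function of $z$, and so it is
bounded independently of $z$ and $\eps$.

On $\cA$, the difference $\delta-\Delta\varphi_\eps$ satisfies the same equation. Let
$\chi_1\geq0$ be a cutoff function supported in $1\leq s\leq4$ and equal to $1$ for
$2\leq s\leq3$, and put
\begin{equation*}
I(z)=\int\chi_1\,(\delta-\Delta\varphi_\eps)_+ .
\end{equation*}
Then $I(\eps)=0$ and $I(1)\leq C$, while~\eqref{kato} gives
\begin{equation*}
I''\geq-\int|\Delta\chi_1|\,\mu\,|\delta-\Delta\varphi_\eps|\geq-C/z.
\end{equation*}
So $I+Cz\log z$ is convex, and $I(z)\leq Cz(1-\log z)$ with $C$ independent of
$\eps$. For fixed $z$, $\Delta\varphi_\eps\to0$ in the sense of distributions as
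$\eps\to0$. By lower semicontinuity, $\int\chi_1\delta_+\leq Cz(1-\log z)$. Hence
\begin{equation*}
z^2\int_2^3J(s-\log z)\,ds\leq Cz(1-\log z),
\end{equation*}
and we take $S=2-\log z$.
\end{proof}

The zero order term in~\eqref{plane} has the wrong sign for the maximum principle.
We get around this by the sliding method~\cite{BN}.

\begin{prop}\label{compare}
A tame entire solution with nonzero measure is monotone, and is determined by its
measure.
\end{prop}
\begin{proof}
Let $U_1,U_2$ be tame entire solutions with the same measure $\nu\neq0$. We claim
that $U_1\leq U_2^c$ for all $c\geq0$.

Choose $C$ such that $v_2^c\geq s-C$ for all $s,c\geq0$, and then $s_0\geq0$ such
that $ke^{C-s_0}\leq1/18$. We first show that
\begin{equation}\label{exterior}
\text{if $c\geq0$ and $U_1\leq U_2^c$ on the disc $s\leq s_0$, then
$U_1\leq U_2^c$ on $\C$.}
\end{equation}
Let $J$ be as in Lemma~\ref{L1}, and put $J_0=k\av{(v_1-v_2^c)_+}$. Both vanish for
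$s\leq s_0$, and $J_0\leq J/18$ by the choice of $s_0$. Applying Kato's inequality to
the difference of the two equations~\eqref{cylinder}, and taking means, we get
\begin{equation*}
J_0''+J''-3J'+2J\geq0.
\end{equation*}
Test this against $e^{-3s/2}$, cut off between $S$ and $S+1$. The result is
\begin{equation*}
\int_{s_0}^S\bigl(\tfrac14J-\tfrac94J_0\bigr)e^{-3s/2}ds
\leq C'e^{-3S/2}\int_S^{S+1}J\,ds.
\end{equation*}
The bracket on the left is at least $J/8$, and the right hand side tends to zero by
Lemma~\ref{L1}. So $J=0$, which proves~\eqref{exterior}.

By tameness $U_2\geq(1-2a)\max(s,0)-C'$. On the disc $s\leq s_0$ it follows that
$U_2^c\geq c-C''$. Thus~\eqref{exterior} proves the claim for large $c$. Let
$c_0\geq0$ be the least number such that the claim holds for all $c\geq c_0$, and
suppose that $c_0>0$. The function $U_2^{c_0}-U_1\geq0$ is not identically zero,
because $e^{2c_0}\nu\neq\nu$. It satisfies a linear elliptic equation with smooth
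coefficients, so it is positive by the strong maximum principle. Then $U_2^c>U_1$ on
the disc $s\leq s_0$ for all $c$ near $c_0$, and~\eqref{exterior} contradicts the
choice of $c_0$. This proves the claim.

Taking $c=0$ and interchanging the two solutions gives $U_1=U_2$. The claim now says
that $U_1^c\geq U_1$ for $c\geq0$, so $p\geq0$. Since $p(0)=2a$, the strong maximum
principle for~\eqref{peq} gives $p>0$.
\end{proof}

\section{Solutions with prescribed measure}\label{exist}

We begin with a rotationally symmetric solution. If $v$ depends only on $s$, and we
regard $p=v_s$ as a function of $E=e^v$, then~\eqref{cylinder} becomes
\begin{equation}\label{radial}
\frac{dp}{dE}=-\frac{(p-1)(p-2)}{p\,(k+E)},\qquad\text{whence}\qquad
\frac{(p-2)^2}{p-1}\,(k+E)=\text{const}.
\end{equation}
The solution with $p(0)=2a>1$ is smooth for all $E\geq0$, stays between $2a$ and $2$,
and satisfies $p=2+O(E^{-1/2})$. We recover $s$ from
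\begin{equation*}
\log|\xi|^2=2as=\log E+\int_0^E\Bigl(\frac{2a}p-1\Bigr)\frac{dE}E+\text{const}.
\end{equation*}
Thus $E/|\xi|^2$ is a smooth positive function of $|\xi|^2\in[0,\infty)$, and we have
a monotone entire solution $U_0$. Moreover $v_0-2s$ converges as $s\to\infty$, and we
choose the last constant so that the limit is zero.

\begin{prop}\label{existence}
Every nonzero finite measure $\nu\geq0$ on $S^1$ is the measure at infinity of a
monotone entire solution.
\end{prop}
\begin{proof}
Suppose first that $\nu=e^\phi d\theta/2\pi$, with $\phi(\theta)$ smooth. Put
$c=\max|\phi|$. Since $U_0$ has $p>1$, we have $U_0^{-c}\leq U_0+\phi\leq U_0^c$.

We solve~\eqref{plane} on the disc $s\leq S$ with boundary values $U_0+\phi$. For
$V\in L^2$, let $\hat V$ be its truncation between $U_0^{-c}$ and $U_0^c$, and let $U$
solve the linear equation
\begin{equation*}
\divg\bigl(\nabla U+e^{\hat V}(XU+2a-3)X\bigr)+2e^{\hat V}=0
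\end{equation*}
with these boundary values. The map $V\mapsto U$ is continuous on $L^2$, and its image
is bounded in $H^1$, so it has a fixed point $U$ by Schauder's theorem. Where
$U>U_0^c$ we have $\hat U=U_0^c$. Subtracting the equation for $U_0^c$ and testing with
$(U-U_0^c)_+$ therefore gives $\nabla(U-U_0^c)_+=0$. So $U\leq U_0^c$, and similarly
$U\geq U_0^{-c}$. Hence $U$ solves~\eqref{plane}, and it is smooth by elliptic
regularity.

These solutions are locally bounded and tame, uniformly in $S$. As $S\to\infty$, a
subsequence converges to a tame entire solution. Lemma~\ref{trace}, with $s'=S$, shows
that its measure is $\nu$. By Proposition~\ref{compare} it is monotone.

In general, let $\nu_n\to\nu$ weakly, where the $\nu_n$ have smooth positive
densities, and let $U_n$ be the corresponding solutions. Since $\av{e^{v_n}}$ increases
from $0$ to $\infty$, there are numbers $c_n$ with $\av{e^{v_n}}(c_n)=1$. By
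Proposition~\ref{compact} and Lemma~\ref{trace}, along a subsequence $U_n^{c_n}$
converges to a monotone entire solution $U$, and $e^{2c_n}\nu_n\to\nu_U\neq0$.
Comparing total masses, we see that $c_n$ has a finite limit $c$. Then $U^{-c}$ has
measure $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{global}}]
The solutions described in (i) are the monotone entire solutions with measure $\nu$,
for $a=\frac12\bigl(1+\nu(S^1)\bigr)$. If $\nu=0$, they are the constants $U$, by
Proposition~\ref{lower}, and these differ by rescalings of $\xi$. If $\nu\neq0$,
existence is Proposition~\ref{existence}, and uniqueness follows from
Propositions~\ref{compact} and~\ref{compare}. The metric is selfdual Einstein by
Proposition~\ref{reduce}, and complete by Proposition~\ref{lower}.

For (ii), Propositions~\ref{necessary} and~\ref{lower} provide a monotone entire
solution $U$ with $a\geq\frac12$. If $a=\frac12$, we have $g_{b,0}$. Otherwise
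$\nu_U\neq0$ by Proposition~\ref{compact}. Replacing $U$ by $U^c$ is a change of the
coordinate $\xi$, and there is a unique $c$ for which the total mass becomes $2a-1$.

For (iii), note that a basis of $\av{K,L}$ satisfying $[K,L]=K$ is unique up to the
action of the affine group and the sign of $K$. Changing this sign reverses the
orientation of $\Sigma$ and leaves $h$ and $X$ unchanged. By Proposition~\ref{reduce},
two of our metrics are therefore equivalent if and only if the triples $(\C,h,X)$ are
isomorphic, disregarding orientation. An isomorphism is conformal and fixes the origin,
so it has the form $\xi\mapsto e^{\lambda c+i\theta_0}\xi$, possibly followed by complex
conjugation. In particular it preserves $a$. The first map rotates the measure and
multiplies it by $e^{\pm2c}$, so $c=0$ unless $\nu=0$. Conjugation changes the signs of
$b$ and $\theta$. Conversely, by the uniqueness in (i), rotations and conjugation do
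give isomorphisms.
\end{proof}

\section{Examples}\label{examples}

We first give some local solutions in closed form. The argument of section~\ref{branch}
applies to any family of possibly multivalued functions $f(\zeta)$ for which
$Q\,df/(\zeta f_\zeta)$ has the shape~\eqref{lax}. Fix nonzero real numbers $m_1,m_2$,
and take
\begin{equation*}
f=i\sum_{j=1}^2m_j\log\frac{1+\zeta/\bar a_j}{1-a_j\zeta},\qquad
a_1=e^{-t_1-i\phi},\quad a_2=e^{-t_2+i\phi},
\end{equation*}
where the real parameters $t_1,t_2,\phi$ vary with $m_1t_1+m_2t_2$ fixed. The variation
of $f$ then vanishes at $\zeta=0$ and $\zeta=\infty$, and its poles cancel against those
of $f_\zeta$. We have $f_\zeta(0)=2iP$, and the critical points are the roots of
$P+2R\zeta-\bar P\zeta^2$, where
\begin{align*}
P&=m_1e^{-i\phi}\cosh t_1+m_2e^{i\phi}\cosh t_2,\\
R&=m_1\cosh t_1\sinh t_2+m_2\cosh t_2\sinh t_1.
\end{align*}
Rotating $\zeta$ to make the roots real and applying~\eqref{rc}, we find that
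\begin{equation*}
e^{x+iy}=P^2/R,\qquad e^v=|P|^2/R^2
\end{equation*}
defines a solution of~\eqref{pde} wherever $x,y$ are coordinates.

Turning to complete metrics, a constant $U$ solves~\eqref{plane} when $a=\frac12$ or
$a=1$. In the first case $e^u$ is a multiple of $z$, and $g_{b,0}$ is the complex
hyperbolic metric in horospherical coordinates. In the second case $u$ is constant, and
$g_{b,d\theta/2\pi}$ is the real hyperbolic metric. For these two metrics, $b$ only
records the choice of $L$. The other multiples of $d\theta$ are given by~\eqref{radial}.
For an explicit singular measure, take $\lambda=2$ and
\begin{equation*}
\Real\xi=\frac\sigma{(1-\sigma^2)^2},\qquad e^U=(1-\sigma^2)^3,\qquad
p=\frac4{1+3\sigma^2}\qquad(-1<\sigma<1).
\end{equation*}
One checks~\eqref{surface} directly, and $\nu_U$ consists of two equal atoms at
$\theta=\pm\pi/2$.

All of these complete examples have a further Killing field commuting with $K$. We
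finish by showing that this is exceptional. Let $m_\nu$ be the measure
$e^{2s}ds\,d\nu(\theta)$ on $\C$.

\begin{prop}\label{new}
Suppose that $\nu$ is not rotation invariant. If $b=0$, suppose also that $m_\nu$ is not
invariant under a one parameter group of translations. Then the Lie algebra
$\mathfrak g$ of Killing fields of $g_{b,\nu}$ is $\av{K,L}$ or $\mathfrak{sl}(2,\R)$.
In particular no connected open subset carries two linearly independent commuting
Killing fields.
\end{prop}
\begin{proof}
Suppose that $Y\in\mathfrak g\smallsetminus\R K$ commutes with $K$. Then $Y$ preserves
$z$ and $p$. As in the proof of Proposition~\ref{reduce}, it induces a nonzero vector
field $\bar Y$ on $\C$, which is complete and is Killing for each of the metrics
$e^{u(\cdot,z)}|d\xi|^2$. A complete conformal vector field on $\C$ is affine, so
$\bar Y$ is a rotation or a translation. It preserves the weak limit as $z\to0$ of the
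area measures of these metrics, which is a positive multiple of $m_\nu$.

Since $\nu$ is not rotation invariant, $\bar Y$ is not a rotation about the origin. Now
$[L,Y]$ also commutes with $K$, and it induces $[X,\bar Y]$, which is a nonzero
translation. If $b=0$, this contradicts the hypothesis. If $b\neq0$, a further bracket
with $X$ gives an independent translation, so $U$ is constant and $\nu$ is rotation
invariant, again a contradiction.

So the kernel of $\operatorname{ad}K$ on $\mathfrak g$ is $\R K$. As $[K,L]=K$,
$\operatorname{ad}K$ lowers the generalized eigenvalues of $\operatorname{ad}L$ by one.
It is therefore nilpotent, with a single Jordan block, and $\operatorname{ad}L$ has
simple eigenvalues $-1,0,\dots,n$. The eigenvectors with nonnegative eigenvalue span a
subalgebra of codimension one. This subalgebra contains no nonzero ideal, since every
nonzero ideal contains $K$. Thus $\mathfrak g$ is a finite dimensional transitive Lie
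algebra of vector fields on a line, and by Lie's classification~\cite[Chapter 2]{Olv} it
is a subalgebra of $\mathfrak{sl}(2,\R)$.

The last assertion follows because local Killing fields on a simply connected
real-analytic Riemannian manifold extend globally~\cite{Nom}.
\end{proof}

If $b=0$ and $m_\nu$ is translation invariant, then $m_\nu$ is the product of Lebesgue
measure on one line with a homogeneous measure on the perpendicular line. The excluded
pairs $(b,\nu)$ therefore form a finite dimensional family. For all other pairs,
$\av{K,L}$ is unique up to conjugacy in $\mathfrak g$, and isometries preserve the
orientation because the Weyl tensor is nonzero. For these pairs,
Theorem~\ref{global}(iii) classifies the metrics $g_{b,\nu}$ themselves up to isometry,
and none of them is locally isometric to a metric with torus symmetry.

\begin{thebibliography}{99}

\bibitem{ALR} B. Araneda, J. Lucietti and V. Rallabhandi, \textit{On toric self-dual
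Einstein gravitational instantons}, arXiv:2606.21455.

\bibitem{BN} H. Berestycki and L. Nirenberg, \textit{On the method of moving planes and
the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991) 1--37.

\bibitem{Biq} O. Biquard, \textit{M\'etriques autoduales sur la boule}, Invent. Math.
\textbf{148} (2002) 545--607.

\bibitem{Cal} D. M. J. Calderbank, \textit{Integrable background geometries}, SIGMA
\textbf{10} (2014) 034.

\bibitem{CP} D. M. J. Calderbank and H. Pedersen, \textit{Selfdual Einstein metrics with
torus symmetry}, J. Differential Geom. \textbf{60} (2002) 485--521.

\bibitem{CS} D. M. J. Calderbank and M. A. Singer, \textit{Einstein metrics and complex
singularities}, Invent. Math. \textbf{156} (2004) 405--443.

\bibitem{CL} S.-Y. A. Chang and H. Liu, \textit{Boundary value problems for the
$SU(\infty)$-Toda equation via the Onofri inequality}, arXiv:2609.37282.

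\bibitem{CY} S. Y. Cheng and S. T. Yau, \textit{Differential equations on Riemannian
manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975)
333--354.

\bibitem{DF} S. K. Donaldson and J. Fine, \textit{Toric anti-self-dual $4$-manifolds via
complex geometry}, Math. Ann. \textbf{336} (2006) 281--309.

\bibitem{FKS} E. V. Ferapontov, D. A. Korotkin and V. A. Shramchenko,
\textit{Boyer--Finley equation and systems of hydrodynamic type}, Class. Quantum Grav.
\textbf{19} (2002) L205--L210.

\bibitem{Fine} J. Fine, \textit{Toric anti-self-dual Einstein metrics via complex
geometry}, Math. Ann. \textbf{340} (2008) 143--157.

\bibitem{GT} J. Gibbons and S. P. Tsarev, \textit{Conformal maps and reductions of the
Benney equations}, Phys. Lett. A \textbf{258} (1999) 263--271.

\bibitem{GiTr} D. Gilbarg and N. S. Trudinger, \textsl{Elliptic Partial Differential
Equations of Second Order}, 2nd edition, Springer, Berlin (1983).

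\bibitem{Hit} N. J. Hitchin, \textit{Twistor spaces, Einstein metrics and isomonodromic
deformations}, J. Differential Geom. \textbf{42} (1995) 30--112.

\bibitem{LeB} C. LeBrun, \textit{On complete quaternionic-K\"ahler manifolds}, Duke Math.
J. \textbf{63} (1991) 723--743.

\bibitem{LL} M. Li and H. Liu, \textit{Poincar\'e--Einstein $4$-manifolds with cusps},
arXiv:2605.25462.

\bibitem{Nom} K. Nomizu, \textit{On local and global existence of Killing vector fields},
Ann. of Math. \textbf{72} (1960) 105--120.

\bibitem{Olv} P. J. Olver, \textsl{Equivalence, Invariants, and Symmetry}, Cambridge
University Press (1995).

\bibitem{Pie} M. Pierre, \textit{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$
with initial datum a measure}, Nonlinear Anal. \textbf{6} (1982) 175--187.

\bibitem{Prz} M. Przanowski, \textit{Killing vector fields in self-dual, Euclidean
Einstein spaces with $\Lambda\neq0$}, J. Math. Phys. \textbf{32} (1991) 1004--1010.

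\bibitem{Ran} T. Ransford, \textsl{Potential Theory in the Complex Plane}, Cambridge
University Press (1995).

\bibitem{TTZ} T. Takebe, L.-P. Teo and A. Zabrodin, \textit{L\"owner equations and
dispersionless hierarchies}, J. Phys. A \textbf{39} (2006) 11479--11501.

\bibitem{Tod:p6} K. P. Tod, \textit{Self-dual Einstein metrics from the Painlev\'e VI
equation}, Phys. Lett. A \textbf{190} (1994) 221--224.

\bibitem{Tod:toda} K. P. Tod, \textit{The $SU(\infty)$-Toda field equation and special
four-dimensional metrics}, in \textsl{Geometry and Physics}, Lecture Notes in Pure and
Appl. Math. \textbf{184}, Marcel Dekker, New York (1997).

\bibitem{Tod:note} K. P. Tod, \textit{A note on Riemannian anti-self-dual Einstein metrics
with symmetry}, arXiv:hep-th/0609071.

\end{thebibliography}
\end{document}
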